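\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\OO{{\mathcal O}}
\def\C{{\mathbb C}}
\def\DD{{\mathbf D}}
\def\Pic{\mathrm{Pic}^0}
\def\Alb{\mathrm{Alb}\,}
\def\Bs{\mathrm{Bs}\,}
\def\PBs{\mathrm{PBs}\,}
\def\db{\bar\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The paracanonical base locus via Fourier series]{The paracanonical base locus and the Albanese morphism, via Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caucci showed that the paracanonical base locus of a compact K\"ahler manifold is the base locus of its canonical bundle relative to the Albanese morphism. His proof rests on the Chen--Jiang decomposition, which in this generality comes from the theory of Hodge modules. We give a direct proof, using H\"ormander's estimate on the Albanese cover and Fourier series on the Picard torus. From generic vanishing theory we need only the theorem of Green and Lazarsfeld that jump loci are unions of translates of subtori.
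\end{abstract}

\maketitle

\section{Introduction}

This note is about two base loci attached to the canonical bundle $\omega_X$ of a compact K\"ahler manifold $X$. The first is the \emph{paracanonical base locus}
\[
\PBs|\omega_X| := \bigcap_{\alpha\in\Pic X}\Bs|\omega_X\otimes P_\alpha|,
\]
where $P_\alpha$ is the line bundle given by $\alpha$. The second is the \emph{relative base locus} of $\omega_X$ with respect to the Albanese morphism $a_X\colon X\to\Alb X$, that is, the support of the cokernel of
\[
a_X^*{a_X}_*\omega_X\longrightarrow\omega_X .
\]
A point $x$ lies outside the latter exactly when some holomorphic top form, defined in a neighbourhood of the Albanese fibre through $x$, is non-zero at $x$.

Both loci matter for the derived category $\DD^b(X)$ of a smooth projective variety. Kawatani and Okawa \cite{KO} showed that $\DD^b(X)$ has no non-trivial semi-orthogonal decomposition when $\Bs|\omega_X|$ is finite, and Lin \cite{Lin} showed that finiteness of $\PBs|\omega_X|$ is enough. Relative base loci are used for the same purpose by Okawa \cite{Ok}. The link between the two loci is \cite[Theorem 1.5]{Ca}:

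\begin{theorem}[Caucci]\label{main}
For every compact K\"ahler manifold $X$, and in particular for every smooth complex projective variety, $\PBs|\omega_X|$ coincides with the relative base locus of $\omega_X$ with respect to $a_X$.
\end{theorem}

Caucci's argument is a short deduction from two results. One is the Chen--Jiang decomposition of ${a_X}_*\omega_X$ into twisted pullbacks of $M$-regular sheaves. The other is the continuous global generation of $M$-regular sheaves \cite{PP}. The main difficulty lies in the decomposition. Chen and Jiang \cite{CJ} proved it for generically finite morphisms. Pareschi, Popa and Schnell \cite{PPS} proved it in general, by developing a structure theory for Hodge modules on complex tori, and we know of no other proof in the K\"ahler case. For projective varieties, Villadsen \cite{Vi} found a proof without Hodge modules. It uses the Fourier--Mukai transform, generic vanishing for higher direct images, the structure theorems of Green--Lazarsfeld and Simpson, Koll\'ar's theorems on higher direct images and canonical extensions, and the semisimplicity of polarizable variations of Hodge structure.

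Our purpose is to prove Theorem \ref{main} without decomposing anything. Of the results just listed we keep only the one of Green and Lazarsfeld, in its original form for line bundles. The remaining tools are textbook facts about $\db$. The projective and K\"ahler cases are treated together, and the singular fibres of $a_X$ need no attention.

The idea is as follows. On the Albanese cover of $X$, a form given near one fibre extends to a holomorphic form of polynomial growth. Moreover, every form of polynomial growth is a combination, with polynomial coefficients, of forms that grow less than linearly on average (Lemma \ref{growth}). The values of such a slowly growing form along the orbit over $x$ are the Fourier coefficients of a distribution on $\Pic X$. If $x\in\PBs|\omega_X|$, this distribution can only come from derivatives transverse to the jump loci. But a derivative costs linear growth. So the distribution is zero, and the form vanishes over $x$ (Proposition \ref{vanish}).

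The analytic devices are classical. The formula in Lemma \ref{growth} is H\"ormander's extension from a hyperplane \cite[Theorem 4.4.3]{Ho}. Solutions of polynomial growth on abelian covers were studied through the Floquet--Gelfand transform by Kuchment and Pinchover \cite{KP}, also for $\db$. The cut-off in Lemma \ref{fourier}(ii) is a version of the Beurling--Pollard argument in spectral synthesis \cite{Po}. What we believe to be new is their combination into a proof of Theorem \ref{main}.

The quoted results are stated in \S 2, and the proof is in \S 3. Two examples in \S 4 explain the growth condition.

\medskip\noindent\textbf{Notations.}
$X$ is a connected compact K\"ahler manifold of dimension $n$, and $\Alb X=V/\Lambda$ has dimension $g$. We assume $g\geq1$, since for $g=0$ both loci are $\Bs|\omega_X|$. The letter $C$ denotes a positive constant that may change from line to line.

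\section{Prerequisites}

\subsection{The Albanese cover}\label{cover}
Fix $x\in X$ and translate $a_X$ so that $a_X(x)=0$. Put
\[
Y:=X\times_{\Alb X}V,\qquad o:=(x,0)\in Y .
\]
Then $Y\to X$ is a covering with group $\Lambda$, and we give $Y$ the pullback of a K\"ahler metric on $X$. The projection $z\colon Y\to V$ is proper, and $\lambda^*z=z+\lambda$ for $\lambda\in\Lambda$. Linear coordinates on $V$ give holomorphic functions $z_1,\dots,z_g$ on $Y$ that vanish at $o$. Their differentials are $\Lambda$-invariant, hence bounded.

We identify $\Pic X$ with $T:=\mathrm{Hom}(\Lambda,U(1))$, so that a $P_\alpha$-valued form on $X$ is a form $\Phi$ on $Y$ with $\lambda^*\Phi=\alpha(\lambda)\Phi$ for all $\lambda$. A \emph{family} over an open set $U\subseteq T$ consists of a $P_\alpha$-valued form $\Phi_\alpha$ for each $\alpha\in U$, such that $\Phi_\alpha(y)$ is $C^\infty$ on $U\times Y$. The operator $\db$ acts on the variable $y$ only.

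Around $\alpha_0\in T$ we use the chart
\begin{equation}\label{chart}
\alpha(\lambda)=\alpha_0(\lambda)\,e^{i\re(t\cdot\lambda)},\qquad t\cdot\lambda=t_1\lambda_1+\dots+t_g\lambda_g,
\end{equation}
where $t$ runs over a small ball in $V^*=\C^g$. This chart is antiholomorphic, so a translate $L$ of a complex subtorus passing through $\alpha_0$ appears near $\alpha_0$ as a complex linear subspace. For suitable linear coordinates on $V$ it is therefore given by $t'=0$, where $t=(t',t'')\in\C^c\times\C^{g-c}$ and $c$ is the codimension of $L$.

\subsection{H\"ormander's estimate}
We need it for smooth weights only.

\begin{theorem}[H\"ormander, Demailly]\label{L2}
Let $M$ be an $n$-dimensional K\"ahler manifold with a smooth plurisubharmonic exhaustion function. Let $\varphi$ be a smooth real function and $\theta$ a bounded smooth $(1,0)$-form with $i\theta\wedge\bar\theta\leq C\,i\partial\db\varphi$. Let $u$ be a smooth $(n,0)$-form near $\supp\theta$ such that $\bar\theta\wedge u$ is $\db$-closed and $\int_{\supp\theta}|u|^2e^{-\varphi}<\infty$. Then $\bar\theta\wedge u=\db v$ for a smooth $(n,0)$-form $v$ with $\int_M|v|^2e^{-\varphi}<\infty$.
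\end{theorem}

\noindent This is \cite[Th\'eor\`eme 4.1]{De82}, or \cite[VIII.5.2 and VIII.6.1]{De}, for the trivial line bundle with metric $e^{-\varphi}$. Indeed, the inequality on $\theta$ gives $\langle B^{-1}(\bar\theta\wedge u),\bar\theta\wedge u\rangle\leq C|u|^2$, where $B$ is the curvature operator on $(n,1)$-forms.

\subsection{Jump loci}
Put $S_k:=\{\alpha\in T\mid h^n(X,P_\alpha)\geq k\}$.

\begin{theorem}[{Green--Lazarsfeld \cite[Theorem 0.1]{GL}}]\label{GLthm}
Each $S_k$ is a finite union of translates of complex subtori of $\Pic X$.
\end{theorem}

Along a locus where $h^n$ does not jump, $\db$ can be solved smoothly in the parameter.

\begin{lemma}\label{param}
Let $U$ be a chart \eqref{chart} such that $h^n(X,P_\alpha)$ is constant on $\{t'=0\}$. Let $\Phi$ be a family of $(0,n)$-forms over $U$ such that each $\Phi_\alpha$ is zero in $H^n(X,P_\alpha)$. Then there is a family $\Psi$ of $(0,n-1)$-forms over $U$ such that $\Phi-\db\Psi$ vanishes for $t'=0$.
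\end{lemma}

\begin{proof}
Multiplication by $e^{-i\re(t\cdot z)}$ identifies each $P_\alpha$ with $P_{\alpha_0}$ as a smooth hermitian bundle, and turns $\db$ into $\db_t=\db+\frac i2\sum\bar t_j\,d\bar z_j\wedge{}$. For $t'=0$, the Laplacians of $\db_t$ on $(0,n)$-forms have kernels of constant dimension. By the theorem of Kodaira and Spencer \cite[Theorem 7.6]{Ko}, their Green operators $G_t$ then take forms depending smoothly on $t''$ to forms depending smoothly on $t''$. Put $\Psi_t:=\db_t^{\,*}G_t\Phi_t$ for $t'=0$, and extend $\Psi$ to be independent of $t'$ under this identification.
\end{proof}

\section{Proof of Theorem \ref{main}}

One inclusion is immediate. Each $P_\alpha$ is trivial near the Albanese fibre through $x$. Hence, if $x$ lies in the relative base locus, all sections of $\omega_X\otimes P_\alpha$ vanish at $x$. The converse follows from Lemma \ref{growth}(i) and Proposition \ref{vanish} below.

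\subsection{Forms of slow growth}
Fix $s:=1+\frac1{2g}$. We call a holomorphic $n$-form $u$ on $Y$ \emph{tempered} if $\int_Y|u|^2(1+|z|^2)^{-N}<\infty$ for some $N$. Given linear coordinates on $V$, we call it \emph{slow} if
\[
\int_Y|u|^2\,w<\infty,\qquad w:=\prod_{j=1}^g(1+|z_j|^2)^{-s}.
\]
Only the second notion depends on the coordinates.

\begin{lemma}\label{growth}
\emph{(i)} If $x$ is not in the relative base locus, there is a tempered form $u$ with $u(o)\neq0$.

\noindent\emph{(ii)} In any linear coordinates, the slow forms generate the $\C[z_1,\dots,z_g]$-module of tempered forms.
\end{lemma}

\begin{proof}
For $p\in[s,\infty]^g$, let $Y_p\subseteq Y$ be the open set where $|z_j|<1$ for all $j$ with $p_j=\infty$. It is proper over a product of discs and lines, so it has a smooth plurisubharmonic exhaustion. Let $H_p$ be the space of holomorphic $n$-forms $u$ on $Y_p$ with
\[
\int_{Y_p}|u|^2\,w_p<\infty,\qquad w_p:=\prod_{p_j<\infty}(1+|z_j|^2)^{-p_j}.
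\]

Take $u\in H_p$ and an index $j$, and let $q$ be obtained from $p$ by changing $p_j$ to $s$. Let $\chi=\chi(z_j)$ be a smooth function with compact support in the unit disc, equal to $1$ near $0$. On $Y_q$ put
\[
\bar\theta:=z_j^{-1}\db\chi,\qquad e^{-\varphi}:=(1+|z_j|^2)\,w_q .
\]
Then $i\partial\db\varphi\geq(s-1)(1+|z_j|^2)^{-2}\,i\,dz_j\wedge d\bar z_j$, and $\theta$ is a bounded multiple of $dz_j$ supported in $\{|z_j|<1\}$, where $e^{-\varphi}\leq Cw_p$. So Theorem \ref{L2} gives a form $v$ on $Y_q$ with $\db v=\bar\theta\wedge u$ and $\int|v|^2(1+|z_j|^2)\,w_q<\infty$. We obtain
\begin{equation}\label{div}
u=u_0+z_ju_1,\qquad u_0:=\chi u-z_jv,\qquad u_1:=\frac{1-\chi}{z_j}\,u+v .
\end{equation}
Here $u_0\in H_q$, and $u_1$ is holomorphic on $Y_p$. If $s+1\leq p_j<\infty$, the formulas show that both $u_0$ and $u_1$ lie in $H_{p-e_j}$, where $e_j$ is the $j$-th unit vector.

(i) By assumption there is a holomorphic $n$-form near $z^{-1}(0)$ that is non-zero at $o$. Since $z$ is proper, it belongs to $H_{(\infty,\dots,\infty)}$ after we rescale the coordinates. Replace $u$ by $u_0$ for $j=1,\dots,g$ in turn. The value at $o$ does not change, and the result lies in $H_{(s,\dots,s)}$.

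(ii) A tempered form lies in some $H_p$ with all $p_j-s$ non-negative integers. Use \eqref{div} and induction on $\sum_j(p_j-s)$.
\end{proof}

\subsection{Fourier series}
Let $d\alpha$ be the Haar probability measure on $T$, and let $K\subset Y$ be a compact set whose translates cover $Y$. For a family $\Phi$ over $T$, consider the form $W\Phi:=\int_T\Phi_\alpha\,d\alpha$ on $Y$. Its translates
\begin{equation}\label{coeff}
\lambda^*W\Phi=\int_T\alpha(\lambda)\,\Phi_\alpha\,d\alpha
\end{equation}
are the Fourier coefficients of a smooth function of $\alpha$. Reading \eqref{coeff} on $K$, we see that $W\Phi$ decays faster than any power of $|z|$. Hence, for $u$ tempered and $\Phi$ of type $(0,n)$, we can define
\[
\langle u,\Phi\rangle:=\int_Yu\wedge W\Phi .
\]

\begin{lemma}\label{fourier}
\emph{(i)} If $u$ is tempered and $\Psi$ is a family of $(0,n-1)$-forms over $T$, then $\langle u,\db\Psi\rangle=0$.

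\noindent\emph{(ii)} Let $\Phi$ be a family of $(0,n)$-forms that vanishes outside a compact subset of a chart \eqref{chart}, and also for $t'=0$. Let $\rho\in C_c^\infty(\C^c)$ and $\rho_R(t):=\rho(Rt')$. If $u$ is slow in the coordinates that define the chart, then $\langle u,\rho_R\Phi\rangle\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
(i) We have $u\wedge W\db\Psi=\pm\, d(u\wedge W\Psi)$, and both this form and $u\wedge W\Psi$ have integrable norm. Take $\kappa\in C_c^\infty(V)$ equal to $1$ near $0$, and apply Stokes' theorem to $\kappa(z/r)\,u\wedge W\Psi$. The differential of $\kappa(z/r)$ is $O(1/r)$, so the claim follows as $r\to\infty$.

(ii) Let $R\geq1$. The substitution $t'=\tau/R$ in \eqref{coeff} gives
\[
\lambda^*W(\rho_R\Phi)=C\,\alpha_0(\lambda)\,R^{-2c-1}\int e^{i\re(\tau\cdot\lambda'/R+t''\cdot\lambda'')}\,\bigl[\rho(\tau)\,R\,\Phi_{(\tau/R,\,t'')}\bigr]\,d\tau\,dt'' .
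\]
As a function of $(\tau,t'')$, the bracket is supported in a fixed compact set. Since $\Phi_{(0,t'')}=0$, the bracket and each of its derivatives are bounded, uniformly in $R$ and on $K$. Put $m(\lambda):=1+|\lambda'|/R+|\lambda''|$. Integration by parts gives, for every $N$,
\[
|W(\rho_R\Phi)|\leq C_N\,R^{-2c-1}\,m(\lambda)^{-N}\qquad\text{on }\lambda K .
\]
On $\lambda K$ we also have $w^{-1}\leq C\,R^{2cs}\,m(\lambda)^{2gs}$. Finally, $\sum_\lambda m(\lambda)^{-2g-1}\leq C\,R^{2c}$, by comparison with the integral over $V$. Taking $N$ large, we get
\[
\int_Y|W(\rho_R\Phi)|^2\,w^{-1}\leq C\,R^{-4c-2}\,R^{2cs}\,R^{2c}=C\,R^{2c(s-1)-2}\leq C/R .
\]
Since $\int_Y|u|^2w<\infty$, the Cauchy--Schwarz inequality concludes.
\end{proof}

\subsection{Vanishing over a paracanonical base point}

\begin{proposition}\label{vanish}
If $x\in\PBs|\omega_X|$, then every tempered form vanishes at $o$.
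\end{proposition}

\begin{proof}
Choose local coordinates $\zeta$ on $Y$ centred at $o$. For a holomorphic $n$-form $u$, let $\ell(u)$ be its coefficient at $o$. By the mean value property, $\ell(u)=\int_Yu\wedge\eta$, where $\eta$ is a suitable radial bump function times $d\bar\zeta_1\wedge\dots\wedge d\bar\zeta_n$. The locally finite sums
\[
E_\alpha:=\sum_{\lambda\in\Lambda}\alpha(\lambda)\,(-\lambda)^*\eta
\]
form a family $E$ over $T$. For $\sigma\in H^0(X,\omega_X\otimes P_\alpha^\vee)$, unfolding the integral gives
\[
\int_X\sigma\wedge E_\alpha=\int_Y\sigma\wedge\eta=\ell(\sigma)=0,
\]
because $x\in\PBs|\omega_X|$. By Serre duality, $E_\alpha$ is zero in $H^n(X,P_\alpha)$ for every $\alpha$.

For $u$ tempered, the numbers $\ell(\lambda^*u)$ grow at most polynomially in $\lambda$. So the Fourier series $D_u:=\sum_\lambda\ell(\lambda^*u)\,\alpha(\lambda)$ is a distribution on $T$. For $f\in C^\infty(T)$ we have
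\begin{equation}\label{D}
D_u(f)=\langle u,fE\rangle,\qquad D_u(1)=\ell(u),\qquad D_{z_ju}=-2i\,\frac{\partial D_u}{\partial t_j}.
\end{equation}
The first two formulas follow by termwise integration. The third holds because $z_j(o)=0$, so that $\ell(\lambda^*(z_ju))=\lambda_j\,\ell(\lambda^*u)$. Let $Z\subseteq T$ be the closure of the union of the supports of all the $D_u$. It suffices to show that $Z$ is empty.

Suppose it is not, and let $k$ be the least value of $h^n(X,P_\alpha)$ on $Z$. By Theorem \ref{GLthm}, the non-empty set $Z\smallsetminus S_{k+1}$ is covered by finitely many translates of subtori contained in $S_k$. Take a minimal such cover and a member $L$ of it. Then some $\alpha_0\in Z\smallsetminus S_{k+1}$ lies in $L$ and in no other member. Since $S_{k+1}$ and the other members are closed, there are linear coordinates on $V$ and a chart $U$ around $\alpha_0$, as in \S\ref{cover}, such that
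\[
Z\cap U\subseteq L\cap U=\{t'=0\},\qquad h^n(X,P_\alpha)=k\quad\text{on }L\cap U .
\]
By Lemma \ref{param}, there is a family $\Psi$ over $U$ such that $E-\db\Psi$ vanishes for $t'=0$.

Let $u$ be slow in these coordinates, let $f\in C_c^\infty(U)$, and take $\rho\in C_c^\infty(\C^c)$ equal to $1$ near $0$. The support of $(1-\rho_R)f$ misses $Z$. Hence the two parts of Lemma \ref{fourier} give
\[
D_u(f)=D_u(\rho_Rf)=\bigl\langle u,\ \rho_R\,f\,(E-\db\Psi)\bigr\rangle\longrightarrow0\qquad(R\to\infty).
\]
Thus $D_u$ vanishes on $U$ for every slow $u$. By Lemma \ref{growth}(ii) and the last formula in \eqref{D}, the same holds for every tempered $u$. This contradicts $\alpha_0\in Z$.
\end{proof}

By Lemma \ref{growth}(i), a point of $\PBs|\omega_X|$ must therefore lie in the relative base locus. Theorem \ref{main} is proved. \qed

\begin{remark}
The proof applies to any holomorphic map $a\colon X\to A$ to a compact complex torus, with twists taken from $\Pic A$ (compare \cite[Remark 3.2]{Ca}). Indeed, the preimage of $S_k$ under $a^*\colon\Pic A\to\Pic X$ is again a finite union of translates of subtori, and we never used that $Y$ is connected.
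\end{remark}

\begin{remark}
The proof also shows that ${a_X}_*\omega_X$ is generated by its twisted sections, which is \cite[Lemma 3.1]{Ca}. In particular the two base \emph{ideals} agree. To see this, put $H:=H^0(Y,\omega_Y)$. By Grauert's coherence theorem and Cartan's Theorem B, the fibre of ${a_X}_*\omega_X$ at $0=a_X(x)$ is the finite-dimensional space $H/\sum z_jH$. A continuous linear map of Fr\'echet spaces with finite-dimensional cokernel has closed image, so any linear form $\ell$ on this fibre is continuous on $H$. By Hahn--Banach and the mean value property, $\ell(u)=\int_Yu\wedge\eta$ for some smooth $\eta$ with compact support.

If $\ell$ kills all twisted sections, the proof of Proposition \ref{vanish} applies to this $\ell$, and shows that it kills all tempered forms. These span the fibre, by \eqref{div} and the proof of Lemma \ref{growth}(i). Hence $\ell=0$. As $x$ is arbitrary, Nakayama's lemma gives the claim.
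\end{remark}

\section{Examples}

Let $A=\C/\Lambda$ be an elliptic curve. For $g=1$ the proof works with any exponent $1<s<2$. The following examples, which are not needed above, account for the two bounds.

\subsection{The trivial bundle}
Take $X=A$, so that $Y=\C$. The tempered forms are the $P(z)\,dz$ with $P$ a polynomial. For $1<s<2$ the slow forms are the constant multiples of $dz$, while for $s\leq1$ only the zero form would be slow. The distribution attached to $z^k\,dz$ is a multiple of $(\partial/\partial t)^k$ applied to the Dirac mass at the trivial character.

\subsection{The Atiyah bundle}
Let $F$ be the non-split extension of $\OO_A$ by $\OO_A$. The cohomology of $F\otimes P_\alpha$ jumps only at the trivial character, so the analogue of Theorem \ref{GLthm} holds for $F$. Yet the twisted sections of $F$ generate only the subbundle $\OO_A$. Thus linearity of the jump loci does not by itself give generation.

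What fails is Lemma \ref{growth}(ii). Sections of the pullback of $F$ to $\C$ are pairs $(f_1,f_2)$ of entire functions, with invariant squared norm $|f_1+\bar zf_2|^2+|f_2|^2$. The section $(0,1)$ is tempered and grows linearly, so it would be slow for $s>2$. For $s<2$, a slow section has $f_2$ constant. Since $f_1$ is orthogonal to $\bar z$ on every circle centred at $0$, this constant must be zero. So the slow sections do not generate the tempered ones. For canonical bundles, H\"ormander's estimate excludes exactly this behaviour.

\end{document}
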